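\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[thm]{}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\G}{\Gamma}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\val}{\operatorname{val}}
\newcommand{\can}{\mu_{\mathrm{can}}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{center}
{\bf\large The best constant in Zhang's inequality\\
and the admissible slope of curves of large genus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\it Abstract.}
Zhang conjectured, and Cinkir proved, that the $\ph$-invariant of a bridgeless polarized metrized graph of genus $g$ is at least a positive constant times its length. We show that the best constant $c(g)$ tends to $1/6$, and that $1/6-c(g)$ has exact order $1/g$. Cinkir's constant tends to $1/14$. We also prove an asymptotically sharp inequality between $\ph$ and the tau constant. For a semistable fibration $f$ of genus $g$ in characteristic zero it gives $\omega_a^2\geq(4/3-o(1))\deg f_*\omega_f$, where $\omega_a$ is the admissible dualizing sheaf. The number $4/3$ is optimal.

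{\small\tableofcontents}

\section{Introduction}

\begin{nota}{\it Problems and results.}
Let $f:\X\to B$ be a non-isotrivial semistable fibration of genus $g\geq2$ over a smooth projective curve in characteristic zero. The points of small N\'eron--Tate height on its generic fiber are controlled by Zhang's admissible self-intersection $\omega_a^2$ (\cite{Z93}). In \cite{Z10} Zhang proved that
\begin{equation}\label{zhang}
\omega_a^2\geq\frac{2g-2}{2g+1}\sum_{b\in B}\ph(\G_b),
\end{equation}
where $\G_b$ is the dual graph of the fiber over $b$ and $\ph$ is an invariant of polarized metrized graphs, recalled in \ref{inv}. He conjectured that there is a number $c>0$, depending only on $g$, such that every such graph satisfies
\begin{equation}\label{conj}
\ph(\G)\geq c\,\ell_0(\G)+\sum_{1\leq i\leq g/2}\frac{2i(g-i)}{g}\,\ell_i(\G).
\end{equation}
Here $\ell_0$ is the total length of the non-separating edges, and $\ell_i$ that of the bridges of type $i$. The conjecture was proved by Cinkir in \cite{C11}.

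The coefficients of the bridges in (\ref{conj}) are exact. What remains is to find the largest admissible value of $c$, which we call $c(g)$. We solve this problem asymptotically (Corollary~\ref{best}):
$$
\frac16-\frac{250}{g}\ \leq\ c(g)\ \leq\ \frac16-\frac{3g+1}{6(g+1)^2}.
$$

A second problem is to compare $\omega_a^2$ with the Faltings height $h(f):=\deg f_*\omega_f$. For the ordinary self-intersection the answer is the slope inequality $\omega_f^2\geq(4-4/g)h(f)$ of Cornalba--Harris and Xiao (\cite{CH}, \cite{X}). Let $s(g)$ be the infimum of the {\it admissible slope} $\omega_a^2/h(f)$ over all fibrations of genus $g$ as above. We prove (Theorem~\ref{global}) that
$$
\lim_{g\to\infty}s(g)=\frac43 .
$$
This rests on a second local inequality. If $\ell$ is the total length of $\G$ and $\tau$ is its tau constant, then
$$
\ph+\tau\geq\Bigl(\frac14-2g^{-1/4}\Bigr)\ell
$$
(Theorem~\ref{local}).

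These results concern large genus. We do not compute $c(g)$ or $s(g)$ for any individual $g$, and our explicit lower bound for $c(g)$ improves on Cinkir's only when $g$ exceeds about $2600$.
\end{nota}

\begin{nota}{\it Context.}
Zhang proved (\ref{conj}) with $c=(g-1)/6g$ for graphs in which every edge lies on at most one cycle (\cite{Z10}, section 4). Thus his constant, although not valid for all graphs, has the correct limit. Faber proved the conjecture for $g\leq4$ in \cite{F}. Cinkir's theorem gives $c(2)=1/27$ and
$$
c(g)\geq\frac{(g-1)^2}{2g(7g+5)}\qquad(g\geq3),
$$
and the value $c(3)=17/288$ is found in \cite{C15}. To our knowledge Cinkir's bound, which tends to $1/14$, was the best available for large $g$. Together with $\tau\geq0$ it gives $\liminf s(g)\geq1/2$. Comparisons of this kind between $\omega_a^2$ and the Faltings height are used in the proofs of the uniform Bogomolov conjecture by Looper, Silberman and Wilms \cite{LSW} and by Yuan \cite{Y}.

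We work with electrical networks, as in \cite{CR}, \cite{BR} and \cite{C11}. The identity behind Proposition~\ref{pointed} is close to those used in \cite{C11}, and an exact formula for the change of $\tau$ under the identification of two points is in \cite{C11b}. We prove the forms that we need.

Our argument is as follows. Proposition~\ref{pointed} bounds from below the resistances between the canonical divisor and a base point. Averaging over the base point bounds the mean resistance between two points of the canonical divisor, but this loses a factor $2$. We therefore glue $k$ random points of the canonical divisor together and use the result as base point. The factor $2$ becomes $1+1/k$, by the computation that underlies Maurey's empirical method (\cite{P}). The gluing may increase $\tau$, but only by an amount that is negligible for large $g$.
\end{nota}

\begin{nota}{\it Summary.}
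Section~\ref{notation} fixes the notation. The inequality for pointed graphs is proved in section~\ref{secpointed}, and the gluing is carried out in section~\ref{secglue}. Section~\ref{seclocal} contains the results on graphs and section~\ref{secglobal} those on fibrations. The appendix derives the known formulas for $\ph$ and $\ep$ that we use.
\end{nota}

\section{Notation and terminology}\label{notation}

\begin{nota}
A {\it metrized graph} $\G$ is a finite connected graph in which each edge $e$ is a segment of length $L_e>0$. Loops and multiple edges are allowed, and any point may be declared a vertex. We write $\ell=\ell(\G)=\sum_eL_e$, and $\val(v)$ for the valence of $v$. Functions on $\G$ are continuous and piecewise $C^1$. Derivatives are taken with respect to a fixed orientation of the edges. Integrals with no measure indicated are taken over $\G$ with respect to length.
\end{nota}

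\begin{nota}\label{pot}
For $o,y\in\G$, let $j_o(\cdot,y)$ be the potential of the unit current entering at $y$ and leaving at $o$. It is the unique piecewise linear function that vanishes at $o$ and satisfies
\begin{equation}\label{weak}
\int\psi'\,j_o(\cdot,y)'=\psi(y)-\psi(o)\qquad\text{for every function }\psi .
\end{equation}
We have $j_o(x,y)=j_o(y,x)$, and $j_o\geq0$ by the maximum principle. The {\it effective resistance} is $r(y,o)=j_o(y,y)$. It equals the integral of the square of $j_o(\cdot,y)'$, and
$$
r(x,y)=j_o(x,x)+j_o(y,y)-2j_o(x,y).
$$
By Rayleigh's principle, resistances in $\G$ are at most those computed in a connected subgraph. For measures $\alpha,\beta$ we put $r(\alpha,\beta)=\iint r\,d\alpha\,d\beta$.

For an edge $e$ with ends $u,v$ set
$$
F_e:=1-r(u,v)/L_e\in[0,1].
$$
This number vanishes exactly when $e$ is a bridge. The {\it canonical measure}
$$
\can=\sum_v\Bigl(1-\frac{\val(v)}2\Bigr)\delta_v+\sum_e\frac{F_e}{L_e}\,dx_{|e}
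$$
has total mass $1$. By \cite{CR} and \cite{BR} there is a number $\tau=\tau(\G)$, the {\it tau constant}, such that for every $o\in\G$
\begin{equation}\label{tau}
\tau=\frac14\int\bigl(r(\cdot,o)'\bigr)^2=\frac12\,r(\delta_o,\can).
\end{equation}
\end{nota}

\begin{nota}
A {\it polarized metrized graph} is a metrized graph with non-negative integers $q(v)$ attached to its vertices, such that
$$
K(v):=\val(v)-2+2q(v)\geq0\qquad\text{for every }v.
$$
Its {\it genus} is $g=b_1(\G)+\sum q(v)$, and we always assume $g\geq2$. The measure $\delta_K=\sum K(v)\delta_v$ has mass $2g-2$. We set
$$
\theta:=r(\delta_K,\delta_K).
$$
A bridge has {\it type} $i$, with $1\leq i\leq g/2$, if its two sides have genus $i$ and $g-i$.
\end{nota}

\begin{nota}\label{inv}
Zhang's {\it admissible measure} is $\mu=(\delta_K+2\can)/2g$. Its Green function satisfies $g_\mu(x,x)=r(\delta_x,\mu)-\frac12r(\mu,\mu)$. The invariants $\ep$ and $\ph$ of \cite{Z93} and \cite{Z10} are
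\begin{align*}
\ep&=\int g_\mu(x,x)\,d\bigl((2g-2)\mu+\delta_K\bigr),\\
\ph&=-\frac\ell4+\frac14\int g_\mu(x,x)\,d\bigl((10g+2)\mu-\delta_K\bigr).
\end{align*}
We shall use them only through the formulas
\begin{equation}\label{formulas}
\ph=\frac{\theta}{4g}+\frac{5g-2}{g}\,\tau-\frac\ell4,
\qquad
\ep=2\ph+\frac\ell2-6\tau
\end{equation}
(see \cite{C11}, or \ref{derive} below).
\end{nota}

\section{An inequality for pointed graphs}\label{secpointed}

No polarization is needed in this section.

\begin{prop}\label{pointed}
For every metrized graph $\G$ and every $o\in\G$,
$$
\sum_v\bigl(\val(v)-2\bigr)\,r(v,o)+6\tau\ \geq\ \frac\ell2 .
$$
\end{prop}

\begin{proof}
Neither side changes if we add vertices of valence $2$. So we may assume that $o$ is a vertex and that there are no loops. Write $j=j_o$. For an edge $e$ with ends $u,v$ set
$$
m_e=j(u,v),\qquad a_e=j(u,u)-m_e,\qquad b_e=j(v,v)-m_e .
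$$
We drop the index $e$. Thus $r(u,v)=a+b$ and $F=1-(a+b)/L$. We claim that
\begin{equation}\label{identity}
\sum_v\bigl(\val(v)-2\bigr)\,r(v,o)+6\tau-\frac\ell2=2\sum_e\Bigl(mF-\frac{ab}{L}\Bigr).
\end{equation}

Let $u\neq o$ be a vertex. The current with potential $j(\cdot,u)$ carries $a/L$ away from $u$ along the edge $e=uv$, and these amounts add up to $1$. Multiply this relation by $r(u,o)=j(u,u)$ and sum over $u$. As $r(o,o)=0$, we get
$$
\sum_v r(v,o)=\sum_e\frac{a(a+m)+b(b+m)}{L}.
$$
Also $\sum_v\val(v)\,r(v,o)=\sum_e(a+b+2m)$. Hence
\begin{equation}\label{first}
\sum_v\bigl(\val(v)-2\bigr)\,r(v,o)=\sum_e\Bigl(a+b+2mF-\frac{2(a^2+b^2)}{L}\Bigr).
\end{equation}

Next let $x\in e$ be at distance $sL$ from $u$ along $e$. By (\ref{weak}), $j(\cdot,x)$ is the sum of $(1-s)j(\cdot,u)+s\,j(\cdot,v)$ and of the tent function supported on $e$ whose peak, at $x$, has height $s(1-s)L$. Evaluating at $x$ gives
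$$
r(x,o)=(1-s)\,r(u,o)+s\,r(v,o)+s(1-s)LF .
$$
So the square of $r(\cdot,o)'$ has integral $(a-b)^2/L+LF^2/3$ over $e$. By (\ref{tau}),
\begin{equation}\label{second}
6\tau=\sum_e\Bigl(\frac{3(a-b)^2}{2L}+\frac L2-(a+b)+\frac{(a+b)^2}{2L}\Bigr).
\end{equation}
Adding (\ref{first}) and (\ref{second}) proves (\ref{identity}).

It remains to show that $mF\geq ab/L$ for every edge $e$. If $e$ is a bridge, then $F=0$ and one of $a,b$ is zero. Otherwise let $\G_e$ be the connected graph obtained by removing the interior of $e$. The restriction of $j(\cdot,u)$ to $\G_e$ is the potential of a current entering with strength $1-a/L$ at $u$ and $a/L$ at $v$, and leaving at $o$. For $j(\cdot,v)$ the two strengths are $b/L$ and $1-b/L$. Therefore the restriction to $\G_e$ of
$$
\psi:=\Bigl(1-\frac bL\Bigr)j(\cdot,u)-\frac aL\,j(\cdot,v)
$$
is the potential of a current entering only at $u$, with strength $F\geq0$, and leaving at $o$. Since $\psi(o)=0$, the maximum principle gives $\psi(v)\geq0$. Finally
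$$
\psi(v)=\Bigl(1-\frac bL\Bigr)m-\frac aL(b+m)=mF-\frac{ab}L .\qedhere
$$
\end{proof}

\section{Gluing random points}\label{secglue}

\begin{nota}
For a nonempty finite set $S\subset\G$, let $\G/S$ be the metrized graph obtained by identifying all points of $S$ to one point $o$. It has the same total length as $\G$. For $x\in\G$ we write $r(x,S)$ for the resistance in $\G/S$ between $o$ and the image of $x$.
\end{nota}

We first bound the effect of one identification on the tau constant.

\begin{lemma}\label{glue}
For all $p,p'\in\G$ we have
$$
\tau\bigl(\G/\{p,p'\}\bigr)\leq\tau(\G)+\frac14\sqrt{\ell\cdot r(p,p')}.
$$
\end{lemma}

\begin{proof}
We may assume that $p$ and $p'$ are distinct vertices. Put
$$
S=\{p,p'\},\qquad R=r(p,p'),\qquad u=j_p(\cdot,p'),\qquad w=r(\cdot,S).
$$
The function $x\mapsto j_p(x,y)-u(x)u(y)/R$ vanishes on $S$, and it satisfies (\ref{weak}) on $\G/S$. So it is the potential $j_o(\cdot,y)$ of $\G/S$. Taking $x=y$ we find $r(\cdot,p)=w+u^2/R$. By (\ref{tau}),
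$$
4\tau(\G)=\int\Bigl(w'+\frac{2uu'}R\Bigr)^2\geq4\tau(\G/S)+\frac4R\int w'uu' .
$$
The function $wu$ vanishes on $S$, hence $\int(wu)'u'=0$ by (\ref{weak}). We obtain
\begin{equation}\label{tauchange}
\tau(\G/S)\leq\tau(\G)+\frac1R\int w\,(u')^2 .
\end{equation}

The unit current from $p'$ to $p$ runs in the direction of decreasing $u$, so it has no directed cycles. It is therefore a convex combination of simple paths $P$ from $p'$ to $p$ along which $u$ decreases:
$$
|u'|=\sum_Pc_P\mathbf 1_P\quad\text{on the open edges},\qquad c_P\geq0,\qquad\sum_Pc_P=1.
$$
For each such path $\int_P|u'|=R$. Its image in $\G/S$ is a circle of length $\ell(P)$ through $o$, so $w\leq\ell(P)/4$ on $P$ by Rayleigh's principle. Hence
$$
\int w\,(u')^2=\sum_Pc_P\int_Pw\,|u'|\leq\frac R4\sum_Pc_P\,\ell(P)=\frac R4\int|u'|\leq\frac R4\sqrt{\ell R}.
$$
The last step is the Cauchy--Schwarz inequality together with $\int(u')^2=R$. Now use (\ref{tauchange}).
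\end{proof}

\begin{lemma}\label{set}
Let $x,p_1,\ldots,p_k$ be points of $\G$, not necessarily distinct, and let $S=\{p_1,\ldots,p_k\}$. Then
$$
r(x,S)\leq\frac1k\sum_ir(x,p_i)-\frac1{2k^2}\sum_{i,n}r(p_i,p_n).
$$
\end{lemma}

\begin{proof}
Let $\psi$ be the pull-back to $\G$ of the potential $j_o(\cdot,x)$ of $\G/S$. It vanishes on $S$, and $\int(\psi')^2=\psi(x)=r(x,S)$. Set $u_i=j_{p_i}(\cdot,x)$ and $u=\frac1k\sum u_i$. By (\ref{weak}) we have $\int\psi'u'=r(x,S)$, so the Cauchy--Schwarz inequality gives
$$
r(x,S)\leq\int(u')^2=\frac1{k^2}\sum_{i,n}\int u_i'u_n' .
$$
Up to a constant, $u_i-u_n$ is the potential of a unit current between $p_n$ and $p_i$. Thus $\int(u_i'-u_n')^2=r(p_i,p_n)$, and
$$
2\int u_i'u_n'=r(x,p_i)+r(x,p_n)-r(p_i,p_n).\qedhere
$$
\end{proof}

\begin{nota}\label{normal}
Now let $\G$ be polarized, of genus $g$ and length $\ell>0$. We set
$$
N=2g-2,\qquad z=\frac{\theta}{2N\ell},\qquad t=\frac\tau\ell .
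$$
Both $z$ and $t$ are non-negative, and the first formula in (\ref{formulas}) becomes
\begin{equation}\label{phinormal}
\frac\ph\ell=\Bigl(1-\frac1g\Bigr)z+\Bigl(5-\frac2g\Bigr)t-\frac14 .
\end{equation}
For $k\geq1$ let $A_k=\sum_{i=1}^{k-1}\sqrt{1+1/i}$, so that $A_1=0$.
\end{nota}

\begin{prop}\label{key}
For every integer $k\geq1$,
$$
\Bigl(1+\frac1k\Bigr)z+6t+\frac32A_k\sqrt{\frac zN}\ \geq\ \frac12 .
$$
\end{prop}

\begin{proof}
Since $K$ is effective, $\nu=\delta_K/N$ is a probability measure. Put
$$
V=\frac12r(\nu,\nu)=\frac{z\ell}N .
$$
Let $p_1,\ldots,p_{k+1}$ be independent random vertices with law $\nu$, and let $S_i=\{p_1,\ldots,p_i\}$. For $i\neq n$ the expectation of $r(p_i,p_n)$ is $2V$. Therefore Lemma~\ref{set} gives
\begin{equation}\label{mean}
\E\,r(p_{i+1},S_i)\leq2V-\frac{i-1}{i}V=\Bigl(1+\frac1i\Bigr)V\qquad(1\leq i\leq k).
\end{equation}

Apply Proposition~\ref{pointed} to $\G/S_k$, with the image of $S_k$ as base point. The base point contributes zero to the sum. Every other vertex $v$ has the same valence as in $\G$, and $\val(v)-2\leq K(v)$. Hence
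$$
\sum_vK(v)\,r(v,S_k)+6\tau(\G/S_k)\geq\frac\ell2 .
$$
The graph $\G/S_{i+1}$ is obtained from $\G/S_i$ by identifying two points, possibly equal, between which the resistance is $r(p_{i+1},S_i)$. Applying Lemma~\ref{glue} $k-1$ times we get
$$
\sum_vK(v)\,r(v,S_k)+6\tau(\G)+\frac32\sum_{i=1}^{k-1}\sqrt{\ell\cdot r(p_{i+1},S_i)}\geq\frac\ell2 .
$$
Now take expectations. The first sum has expectation $N\cdot\E\,r(p_{k+1},S_k)$. By (\ref{mean}) and the concavity of the square root,
$$
\Bigl(1+\frac1k\Bigr)NV+6\tau+\frac32A_k\sqrt{\ell V}\geq\frac\ell2 .
$$
Dividing by $\ell$ gives the statement.
\end{proof}

\section{Lower bounds for the $\ph$-invariant}\label{seclocal}

\begin{thm}\label{local}
Let $\G$ be a polarized metrized graph of genus $g\geq2$. Then
\begin{enumerate}[(i)]
\item $\displaystyle\ph\geq\Bigl(\frac16-\frac{250}g\Bigr)\ell$;
\item $\displaystyle\ph+\tau\geq\Bigl(\frac14-2g^{-1/4}\Bigr)\ell$;
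\item if $g\geq3000$, then $\ell+\ep\leq\bigl(8+144\,g^{-1/4}\bigr)\ph$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\G$ is a point all the invariants vanish. So assume $\ell>0$ and use the notation of \ref{normal}.

(i) For $k=1$, Proposition~\ref{key} says that $z\geq\frac14-3t$. By (\ref{phinormal}),
$$
\frac\ph\ell\geq\Bigl(2+\frac1g\Bigr)t-\frac1{4g}\geq-\frac1{4g}.
$$
This implies (i) for $g\leq1498$.

Let $g\geq1499$ and take $k=10$, for which $A_{10}=10.271\ldots<10.28$. Multiply the inequality of \ref{key} by $(5g-2)/6g$, a number smaller than $5/6$, and use it to eliminate $t$ from (\ref{phinormal}). We get
$$
\frac\ph\ell\geq\frac{g-1}{6g}+\eta z-12.85\sqrt{\frac zN},
$$
where
$$
\eta=1-\frac1g-\frac{11}{10}\cdot\frac{5g-2}{6g}=\frac1{12}-\frac{19}{30g}>0.0829 .
$$
Minimizing this quadratic expression in $\sqrt z$ gives
$$
\frac\ph\ell\geq\frac{g-1}{6g}-\frac{12.85^2}{4\eta N}\geq\frac16-\frac1{6g}-\frac{249}{g-1}\geq\frac16-\frac{250}g .
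$$

(ii) We claim that
\begin{equation}\label{claim}
z+6t\geq\frac12-\sqrt3\,N^{-1/4}.
\end{equation}
This is clear if $z\geq1/2$. If $z<1/2$, then \ref{key} and the bound $A_k\leq\sqrt2\,(k-1)$ give
$$
z+6t\geq\frac12-\frac1{2k}-\frac{3(k-1)}{2\sqrt N}.
$$
For $k=\lceil N^{1/4}/\sqrt3\,\rceil$, each of the two subtracted terms is at most $\frac{\sqrt3}2N^{-1/4}$. This proves (\ref{claim}). By (\ref{phinormal}),
$$
\frac{\ph+\tau}\ell\geq\Bigl(1-\frac1g\Bigr)(z+6t)-\frac14\geq\frac14-\frac1{2g}-\sqrt3\,N^{-1/4}.
$$
For $g\geq3$ we have $N\geq g$ and $1/(2g)\leq(2-\sqrt3)g^{-1/4}$, so (ii) follows. For $g=2$ the middle expression is at least $-1/4$, which is enough.

(iii) By (\ref{formulas}) and (ii),
$$
\ell+\ep=8\ph+6\Bigl(\frac\ell4-\ph-\tau\Bigr)\leq8\ph+12\,g^{-1/4}\ell .
$$
For $g\geq3000$ part (i) gives $\ell\leq12\ph$.
\end{proof}

\begin{example}\label{loop}
Let $\G$ be a loop of length $1$ on a vertex with $q=g-1$. Then $\theta=0$ and $\tau=1/12$, so
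$$
\ph=\frac{g-1}{6g},\qquad\ep=\frac{g-1}{3g}.
$$
Letting $g\to\infty$, we see that none of the leading constants $1/6$, $1/4$ and $8$ in Theorem~\ref{local} can be improved.
\end{example}

\begin{example}\label{banana}
Let $\G$ have two vertices, with $q=0$, joined by $g+1$ edges of length $1$. The resistance between the vertices is $1/(g+1)$. Using (\ref{second}) and (\ref{formulas}) we find
$$
\theta=\frac{2(g-1)^2}{g+1},\qquad\tau=\frac{g^2+3}{12(g+1)},\qquad
\frac\ph\ell=\frac{g(g-1)}{6(g+1)^2}.
$$
\end{example}

\begin{cor}\label{best}
The best constant $c(g)$ in Zhang's inequality {\rm(\ref{conj})} satisfies
$$
\frac16-\frac{250}{g}\ \leq\ c(g)\ \leq\ \frac16-\frac{3g+1}{6(g+1)^2}.
$$
\end{cor}

\begin{proof}
By \ref{bridges}, $c(g)$ is the infimum of $\ph/\ell$ over the bridgeless graphs of genus $g$ and positive length. Apply Theorem~\ref{local}(i) and Example~\ref{banana}.
\end{proof}

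\section{The admissible slope}\label{secglobal}

\begin{nota}\label{setup}
We work over an algebraically closed field of characteristic zero. A {\it semistable fibration} is a relatively minimal morphism $f:\X\to B$ from a smooth projective surface onto a smooth projective curve, with connected nodal fibers and smooth generic fiber of genus $g\geq2$. We assume that $f$ is not isotrivial, so that $h(f)=\deg f_*\omega_f>0$.

The dual graph $\G_b$ of the fiber over $b$ has edges of length $1$ and is polarized by the geometric genera of the components. Thus $\delta(f):=\sum_b\ell(\G_b)$ is the total number of nodes in the fibers. By \cite{Z93} and by Noether's formula, respectively,
$$
\omega_a^2=\omega_f^2-\sum_b\ep(\G_b),\qquad 12\,h(f)=\omega_f^2+\delta(f).
$$
Hence
\begin{equation}\label{noether}
12\,h(f)=\omega_a^2+\sum_b\bigl(\ell(\G_b)+\ep(\G_b)\bigr).
\end{equation}
We shall also use Zhang's inequality (\ref{zhang}), which follows from his formula for the height of the Gross--Schoen cycle and the Hodge index theorem (\cite{Z10}, sections 1.3 and 1.4).
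\end{nota}

\begin{example}\label{pencil}
Let $\X$ be the double cover of $\PP^1\times\PP^1$ branched along a general curve of bidegree $(2g+2,2)$, with its fibration in hyperelliptic curves of genus $g$. There are $8g+4$ singular fibers, each irreducible with one node. Moreover $\omega_f^2=4g-4$ and $h(f)=g$. The dual graphs of the singular fibers are those of Example~\ref{loop}, so $\omega_a^2=4(g-1)^2/3g$. Therefore
$$
\frac{\omega_a^2}{\delta(f)}=\frac{(g-1)^2}{3g(2g+1)},\qquad
\frac{\omega_a^2}{h(f)}=\frac43\Bigl(1-\frac1g\Bigr)^2 .
$$
\end{example}

\begin{thm}\label{global}
Let $f$ be a non-isotrivial semistable fibration of genus $g\geq3000$ in characteristic zero. Then
$$
\omega_a^2\geq\Bigl(\frac16-\frac{251}g\Bigr)\delta(f)
\qquad\text{and}\qquad
\omega_a^2\geq\frac{4}{3+49\,g^{-1/4}}\;h(f).
$$
As $g\to\infty$, the infimum of $\omega_a^2/\delta(f)$ over the fibrations of genus $g$ with $\delta(f)>0$ tends to $1/6$, and the infimum $s(g)$ of $\omega_a^2/h(f)$ tends to $4/3$.
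\end{thm}

\begin{proof}
The first inequality follows from (\ref{zhang}) and Theorem~\ref{local}(i), because $(2g-2)/(2g+1)\geq1-3/(2g)$. For the second, combine (\ref{noether}), Theorem~\ref{local}(iii) and (\ref{zhang}). Since $\omega_a^2\geq0$ by the first inequality, we get
$$
12\,h(f)\leq\Bigl(1+\bigl(8+144\,g^{-1/4}\bigr)\frac{2g+1}{2g-2}\Bigr)\omega_a^2
\leq\bigl(9+147\,g^{-1/4}\bigr)\omega_a^2 .
$$
The two limits follow from these inequalities and Example~\ref{pencil}.
\end{proof}

\begin{remark}
Embed the generic fiber of $f$ in its Jacobian by any divisor of degree one. By Theorem 5.6 of \cite{Z93}, the essential minimum of the N\'eron--Tate height on the curve, normalized as in that paper, is at least $\omega_a^2/(4g-4)$. Theorem~\ref{global} thus gives an effective form of the geometric Bogomolov conjecture: for $g\geq3000$ this essential minimum is at least
$$
\frac{h(f)}{(3+49\,g^{-1/4})(g-1)} .
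$$
\end{remark}

\section{Appendix}

For the reader's convenience we derive two known facts used above (see \cite{Z10} and \cite{C11}).

\begin{nota}\label{derive}{\it The formulas {\rm(\ref{formulas})}.}
Inserting $g_\mu(x,x)=r(\delta_x,\mu)-\frac12r(\mu,\mu)$ in the definitions of \ref{inv} gives
$$
\ep=r(\delta_K,\mu),\qquad\ph=-\frac\ell4+\frac{3g}2\,r(\mu,\mu)-\frac\ep4 .
$$
Since $2g\mu=\delta_K+2\can$ and $r(\delta_x,\can)=2\tau$ for all $x$, we have
$$
r(\delta_K,\mu)=\frac{\theta+8(g-1)\tau}{2g},\qquad
r(\mu,\mu)=\frac{\theta+8(2g-1)\tau}{4g^2}.
$$
Substituting, we obtain the first formula in (\ref{formulas}), and then $2\ph-\ep=6\tau-\ell/2$.
\end{nota}

\begin{nota}\label{bridges}{\it Bridges.}
Contract a bridge of type $i$ and length $L$, adding the values of $q$ at its ends. The result is a polarized metrized graph of the same genus. The resistance between two vertices drops by $L$ if the bridge separates them, and is unchanged otherwise. The measure $\delta_K$ has masses $2i-1$ and $2g-2i-1$ on the two sides, so $\theta$ drops by $2(2i-1)(2g-2i-1)L$. By (\ref{tau}), $\tau$ drops by $L/4$. By (\ref{formulas}), $\ph$ therefore drops by $2i(g-i)L/g$. If $\G_0$ is obtained from $\G$ by contracting all bridges, then $\ell(\G_0)=\ell_0(\G)$ and
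$$
\ph(\G)=\ph(\G_0)+\sum_{1\leq i\leq g/2}\frac{2i(g-i)}g\,\ell_i(\G).
$$
\end{nota}

\end{document}
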